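# Endpoint Gevrey well-posedness for hyperbolic operators with double characteristics, with sharp dependence on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishitani proved that second-order hyperbolic operators whose Hamilton map has a Jordan block of size four are well posed in the Gevrey classes $s<3$, for all lower-order terms. He obtained $s<4$ when no bicharacteristic is tangent to the double manifold. We prove both endpoints $s=3$ and $s=4$. We also find the exact ranges for coefficients of Gevrey order $\sigma\le3$: they are $s\le 3$ and $s\le\min\{4,2\sigma/(\sigma-1)\}$. The results follow from a criterion that allows transitions to effective hyperbolicity and singular double characteristic sets.

## 1. Introduction

Let $G^s$ be the Gevrey class of order $s$. Let $\mathcal G^s$ be the class of smooth functions all of whose $t$-derivatives are $G^s$ in the other variables, locally uniformly in $t$. Fix $1<\sigma\le3$ and consider
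$$P=-D_t^2+\sum_{j+|\alpha|\le2,\ j<2}a_{j\alpha}(t,x)D_x^\alpha D_t^j,\qquad a_{j\alpha}\in\mathcal G^\sigma,$$
near the origin of $\mathbb R^{1+n}$. The principal symbol $p$ is hyperbolic with respect to $t$. The lower-order coefficients are **arbitrary** complex functions in $\mathcal G^\sigma$.

Let $\Sigma$ be the set of double characteristics, $F_p$ the Hamilton map, and $W=\operatorname{Ker}F_p^2\cap\operatorname{Im}F_p^2$. The usual hypothesis is:

**(H)** $\Sigma$ is a smooth manifold, $p$ vanishes exactly to order two on $\Sigma$, and the symplectic form has constant rank on $\Sigma$.

### Previous results

Without geometric assumptions, the Cauchy problem is well posed in $G^s$ for $s<2$ [Br]. The best result under (H) is due to Nishitani [N5], following Bernardi and Nishitani [BN1, BN2] in codimension three. It assumes coefficients that are analytic or of Gevrey order close to $1$, and $W\ne0$ on $\Sigma$. It gives well-posedness for $s<3$, and for $s<4$ if no bicharacteristic is tangent to $\Sigma$.

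There are operators with polynomial coefficients in these two classes that are not locally solvable for $s>3$ [BN1, N3] and for $s>4$ [H1], respectively. Transitions to effective hyperbolicity have been treated under conditions on the lower-order terms; see [N2].

### New results

We call $P$ *$G^s$ well posed* if there are $r_0,c_0>0$ with the following properties.

* For $u_0,u_1\in G^s$ and $f\in\mathcal G^s$ supported in $|x|\le r_0$, the problem $Pu=f$, $(u,\partial_tu)|_{t=0}=(u_0,u_1)$ has a solution $u\in\mathcal G^s$ on some interval $|t|\le T$. Its support spreads with speed at most $c_0$.
* $C^2$ solutions are unique in every cone $|x|+c_0|t|\le r$ with $r\le r_0$.

Put
$$s(\sigma)=\min\Big\{4,\frac{2\sigma}{\sigma-1}\Big\}.$$
Thus $s(\sigma)=4$ for $\sigma\le2$, and $s(3)=3$.

**Theorem 1.** *Assume (H).*

*(a) Suppose that at each point of $\Sigma$ either $W\neq0$ or $F_p$ has a nonzero real eigenvalue. If the second alternative occurs, assume that the principal coefficients are $G^\sigma$ jointly in $(t,x)$. Then $P$ is $G^s$ well posed for $\sigma\le s\le3$.*

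*(b) If $W\ne0$ on $\Sigma$ and no bicharacteristic is tangent to $\Sigma$, then $P$ is $G^s$ well posed for $\sigma\le s\le s(\sigma)$.*

*Below the upper endpoint, $T$ is independent of the data.*

Theorem 1 follows from a criterion that does not require (H). The class $\mathcal G=\mathcal G^\sigma$ is stable under composition, the implicit function theorem and flows, with $t$ as a parameter [K1, K2]. Here the $t$-derivatives are obtained by differentiating the defining equations. The jointly Gevrey class is stable in the same way. So after the usual change of variables preserving $t$, we may assume
$$p=-\tau^2+a(t,X),\qquad X=(x,\xi),\quad a\ge0 .$$

Suppose that near $(0,0,\xi^0)$ we have $a=|\phi|^2$ with real $\phi=(\phi_1,\dots,\phi_d)\in\mathcal G$. No independence or homogeneity of the $\phi_j$ is required. Let $I$ be the ideal they generate in $\mathcal G$. Our conventions are $\{\xi_j,x_j\}=\{\tau,t\}=1$ and $H_fg=\{f,g\}$. For real $\psi(t,X)$ put
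$$Q_\psi=\psi_t^2-\sum_j\{\phi_j,\psi\}^2,\qquad V_\psi=\psi_t\partial_t-\sum_j\{\phi_j,\psi\}H_{\phi_j}.$$
We say that (C3) or (C4) holds at $\xi^0$ if there are such a $\phi$ and a real $\psi\in I$ with $\psi_t>0$ satisfying, near $(0,0,\xi^0)$,

**(C3)** $\ Q_\psi\ge g$ for some $g\in I$;

**(C4)** $\ Q_\psi\ge c|V_\psi\phi|^2-C|\phi|^2$ for some $c,C>0$.

Clearly (C4) implies (C3).

**Theorem 2.** *Put $s_*=3$ if (C3) holds at every $\xi^0\ne0$, or $s_*=s(\sigma)$ if (C4) holds at every $\xi^0\neq0$. Then $P$ is $G^s$ well posed for $\sigma\le s\le s_*$. For $s<s_*$, $T$ is independent of the data.*

For example, write $x=(x_1,x')$ and let
$$a=(1-\theta(t,x))\xi_1^2+(t-x_1)^2|\xi'|^2+\sum_j f_j(x',\xi')^2 .$$
Here $0\le\theta<1$ and the real linear forms $f_j$ in $\xi'$ are arbitrary in $\mathcal G$. With $\psi=t-x_1$ we have $Q_\psi=\theta$ and $V_\psi\phi=O(\theta+|\xi_1|)$, so (C4) holds at the double points. The set $\Sigma$ need not be a manifold.

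The restriction $s\le2\sigma/(\sigma-1)$ is necessary.

**Theorem 3.** *Let $2<\sigma\le3$ and $b(x)=3+\int_{\mathbb R}e^{ix\mu-|\mu|^{1/\sigma}}d\mu$. Then $b\in G^\sigma$, and*
$$P_\sigma=-D_t^2+2xD_tD_y+D_x^2-b(x)D_y$$
*satisfies the hypotheses of Theorem 1(b). For every $s>2\sigma/(\sigma-1)$ there are $G^s$ Cauchy data for which $P_\sigma u=0$ has no $C^2$ solution near the origin.*

Together with the counterexamples quoted above, this shows that both upper bounds in Theorem 1 are optimal over the stated classes, for every $1<\sigma\le3$. In particular, when coefficients and data lie in the same class $G^s$, the exact range is $s\le3$ even without tangent bicharacteristics.

**Method and credit.** We correct $\psi$ to a function $\chi$ with $Q_\chi\ge0$. We then weight the ordinary wave energy by a function of a self-adjoint quantization of $\chi$. The arctangent profile of the weight and the added mass term are modelled on [BN1, BN2, N5]. Functions with $Q_\psi>0$ are the time functions of the effectively hyperbolic theory; see [N4]. Section 4 uses the description of Gevrey operators by phase-space translations, as in [HLSZ], and double operator integrals [BS].

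## 2. Theorem 2 implies Theorem 1

We work near a base point $(0,0,\xi^0)$. If $\psi\in I$ and $\psi_t>0$, then (C4) holds whenever $Q_\psi>0$ at that point. So if $a>0$ there, take $\phi=\sqrt a$ and $\psi=t$.

Otherwise identify $\Sigma=\{\tau=a=0\}$ with $\{a=0\}$. By (H), $a=|\phi|^2$ with smooth $\phi_1,\dots,\phi_d$ having independent differentials.

**Linear algebra** (compare [BN3, §2]). Put $\phi_0=\tau$. On $\Sigma$ let $A=(\{\phi_\mu,\phi_\nu\})_{0\le\mu,\nu\le d}$ and $N=\operatorname{Ker}A$. The vector $\sum\ell_\mu H_{\phi_\mu}$ is tangent to $\Sigma$ exactly when $\ell\in N$. Hence $\dim N$ is constant by (H).

Give $\mathbb R^{1+d}$ the Lorentz form $\eta=\operatorname{diag}(-1,1,\dots,1)$. In the basis $H_{\phi_\mu}$ of $\operatorname{Im}F_p$, the map $F_p$ is a nonzero multiple of the Lorentz-skew matrix $\eta A$. So $\operatorname{Im}F_p^2$ corresponds to the Lorentz orthogonal $N^\perp$, and $W\ne0$ exactly when $N\cap N^\perp\ne0$. An eigenvector with nonzero real eigenvalue is a null vector in $N^\perp$.

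Under the hypothesis of (a), $N^\perp$ therefore always contains a nonzero null vector. It follows that $N$ contains no timelike vector. If $W\neq0$, then $N$ contains a nonzero null vector.

**Regularity.** Suppose $N$ contains a nonzero null vector at the base point. Then $dt\neq0$ on $T\Sigma$, so the Hessian of $a$ in $X$ has rank $d$. Split $X=(X',X'')$ with $X'\in\mathbb R^d$ and $\partial_{X'}^2a>0$.

The equation $\partial_{X'}a=0$ defines a graph $X'=\Gamma(t,X'')$ with $\Gamma\in\mathcal G$. This graph contains $\Sigma$ and has the same dimension, so it equals $\Sigma$ locally. Taylor's formula gives $a=\langle B(X'-\Gamma),X'-\Gamma\rangle$ with $B\in\mathcal G$ positive definite. We take $\phi=B^{1/2}(X'-\Gamma)\in\mathcal G$. The retraction $\pi(t,X)=(t,\Gamma,X'')$ satisfies $f-f\circ\pi\in I$ for all $f\in\mathcal G$.

If $N$ contains no nonzero null vector, the base point is effectively hyperbolic. Then $a$ is jointly Gevrey by assumption, and the same construction works with $t$ allowed among the variables $X'$.

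**Case 1: $N$ contains no nonzero null vector at the base point.** We claim that $\{A\ell:\ell_0=0\}$ meets the open cone $\{L_0>|L'|\}$. If not, separation gives $K=(1,k)$ with $|k|\le1$ and $K^TA\ell=0$ whenever $\ell_0=0$. Since also $K^TAK=0$, we get $K\in N$, a contradiction.

Thus some $\psi=\sum_{j\ge1}\ell_j\phi_j$ has $\psi_t>|\{\phi,\psi\}|$ at the base point, and (C4) holds.

**Case 2: $N$ contains a nonzero null vector at the base point.** At nearby points of $\Sigma$, let $K=(1,k)\in N$ minimize $|k|$. Then $|k|\ge1$, with equality where $W\ne0$.

By minimality, $L=(1,-k/|k|^2)$ is Euclidean-orthogonal to $N$. Hence $L=A\ell$ for some $\ell$, and subtracting a multiple of $K$ makes $\ell_0=0$. The rank is constant, so the projection onto $N$ and the pseudoinverse of $A$ are Cauchy integrals of the resolvent. Thus $k$ and $\ell$ can be taken in $\mathcal G$. Extend them using $\pi$, and put $\psi=\sum_{j\ge1}\ell_j\phi_j$. On $\Sigma$,
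$$\psi_t=1,\qquad Q_\psi=1-|k|^{-2}\ge0,\qquad V_\psi\phi_j=(1-|k|^{-2})A_{0j}. \tag{2.1}$$
So (C3) holds with $g=Q_\psi-Q_\psi\circ\pi$. This proves (a).

**Proof of (b).** Now $|k|=1$, so $Q_\psi$ and $V_\psi\phi$ vanish on $\Sigma$.

We use the following known facts ([N1, BN3], as stated in [N5, (2.1)–(2.4)]). There are smooth independent defining functions $\Lambda,\Lambda',f_2,\dots,f_d$ of $\Sigma$ with
$$p=-\Lambda\Lambda'+\sum_{j\ge2}f_j^2 .$$
The field $H_\Lambda$ is tangent to $\Sigma$. On $\Sigma$ we have $H_{f_2}f_j=0$ for $j\ge2$, and $H_{f_2}\Lambda'\ne0$. There is no tangent bicharacteristic if and only if $H_{f_2}^2\Lambda=0$ on $\Sigma$.

On $\Sigma$ we have $H_\psi\Lambda=0$ and $H_\psi^2p=-2Q_\psi=0$. Hence $H_\psi f_j=0$ on $\Sigma$ for $j\geq2$. Therefore $H_\psi-eH_{f_2}$ is tangent to $\Sigma$ for some function $e$. The functions $H_\psi\Lambda$, $H_{f_2}\Lambda$ and $\{f_2,\psi\}$ vanish on $\Sigma$, so on $\Sigma$
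$$H_\psi^2\Lambda=eH_{f_2}H_\psi\Lambda=eH_\psi H_{f_2}\Lambda+e\{\{f_2,\psi\},\Lambda\}=e^2H_{f_2}^2\Lambda=0 .$$
Consequently $H_\psi^3p=-3(H_\psi\Lambda')H_\psi^2\Lambda=0$ on $\Sigma$.

Write $Q_\psi=q\cdot\phi$ with $q\in\mathcal G$, and put $l=H_\psi\phi$. On $\Sigma$ we have $|l|=1$ and $H_\psi^3p=-3H_\psi Q_\psi=-3q\cdot l$. Thus $q\cdot l=O(|\phi|)$.

We now rotate $\phi$; this is a variant of the modification made in [N5, §2]. Set
$$\hat\phi=e^{\Omega}\phi,\qquad \Omega=\tfrac12(l\cdot\phi)(lq^T-ql^T).$$
Then $|\hat\phi|^2=a$, the ideal is unchanged, and $d\hat\phi=d\phi$ on $\Sigma$. Moreover
$$|H_\psi\hat\phi|^2=\big|l+\tfrac12(lq^T-ql^T)\phi\big|^2+O(|\phi|^2)=|l|^2+q\cdot\phi+O(|\phi|^2).$$
Computed with $\hat\phi$, we therefore have $Q_\psi=O(|\hat\phi|^2)$ and $V_\psi\hat\phi=O(|\hat\phi|)$. This gives (C4). ∎

## 3. Correcting the time function

**Lemma 4.** *Assume (C3) or (C4) at $\xi^0$. There are $0<T_0\le1$, a neighbourhood $\mathcal U$ of $(0,\xi^0)$, and constants $c>0$, $K'\ge0$ with the following property. For each $\nu\in[0,1]$ there is a real $\phi=(\phi_1,\dots,\phi_m)$, and for each $|t_0|\le T_0$ there are real $\chi$ and $\ell$, all defined on $[-T_0,T_0]\times\mathbb R^{2n}$, such that*
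$$|\phi|^2=a+\nu^2|\xi|^2\quad\text{for }X\in\mathcal U,$$
$$\chi_t\ge c,\qquad |\{\phi,\chi\}|\le\chi_t,\qquad \chi=\ell\cdot\phi+K'(t-t_0)^3. \tag{3.1}$$
*These functions are bounded in $\mathcal G$ uniformly in $\nu,t_0$, and are independent of $X$ outside a fixed compact set. Under (C4), $K'=0$.*

*Proof.* We use repeatedly
$$Q_{\psi+f}=Q_\psi+2V_\psi f+Q_f,\qquad Q_f\ge-|\{\phi,f\}|^2 .$$

*Step 1.* We arrange that
$$Q_\psi\ge c|V_\psi\phi|^2-C|\phi|^2+g,\qquad g\in I. \tag{3.2}$$
Under (C4) this holds with $g=0$.

Under (C3), put $z=V_\psi\phi$ and $f=\varepsilon z\cdot\phi\in I$. Then $|\nabla f|\le C\varepsilon(|z|+|\phi|)$ and $V_\psi f=\varepsilon|z|^2+\varepsilon\phi\cdot V_\psi z$. For small $\varepsilon>0$,
$$Q_{\psi+f}\ge\varepsilon|z|^2-C|\phi|^2+g+2\varepsilon\phi\cdot V_\psi z,\qquad |V_{\psi+f}\phi|\le C(|z|+|\phi|).$$
So $\psi+f$ satisfies (3.2), and its $t$-derivative is positive.

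*Step 2.* Append the component $\nu|\xi|$ to $\phi$. Near $\xi^0$ its derivatives are $O(\nu|\xi|)$. Hence (3.2) persists, uniformly in $\nu$.

*Step 3.* Take $G^\sigma$ cutoffs $\zeta(X),\zeta_1(X)$ with values in $[0,1]$ and small supports. Let $\zeta=1$ on a neighbourhood $\mathcal U$ of $(0,\xi^0)$, and $\zeta_1=1$ near $\operatorname{supp}\zeta$. Put
$$\tilde\phi=(\zeta\phi,\ \varepsilon(1-\zeta)),\qquad\tilde\psi=t+\zeta_1(\psi-t).$$
Then $\tilde\psi_t\ge c_1>0$. Also $\tilde\psi=\zeta\psi+(1-\zeta)\tilde\psi$ and $\zeta^2g$ lie in the ideal generated by $\tilde\phi$.

Since $1-\zeta\ge0$, we have $|\nabla\zeta|^2\le C(1-\zeta)$. On $\operatorname{supp}\zeta$ the new quantities therefore satisfy
$$\tilde Q\ge\zeta^2Q_\psi+(c_1^2-C\varepsilon^2)(1-\zeta)-C(1-\zeta)^{1/2}|\phi|-C|\phi|^2,$$
$$|\tilde V\tilde\phi|\le\zeta|V_\psi\phi|+C(1-\zeta)^{1/2},\qquad|\phi|\le C_\varepsilon|\tilde\phi| .$$
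Off $\operatorname{supp}\zeta$, the function $\tilde\phi$ is constant. So for small fixed $\varepsilon$, (3.2) holds globally, with $\zeta^2g$ in place of $g$. We drop the tildes.

*Step 4.* Put $r=t-t_0$, $z=V_\psi\phi$, $g_1=g/(2\psi_t)\in I$, and
$$\chi=\psi+r(K|\phi|^2-g_1)+K'r^3 .$$
Here $K'=K$ under (C3), while $K'=0$ and $g=0$ under (C4). We have $|V_\psi g_1|\le C(|z|+|\phi|)$. If $K|r|\le1$, then
$$Q_\chi\ge c|z|^2+(2Kc_1-C)|\phi|^2-4|\phi||z|+\Big[6K'c_1r^2-C|r|(|z|+|\phi|)-Cr^2\Big].$$
The constant $C$ is independent of $K$, and the bracket is absent under (C4). The right side is nonnegative for large $K$.

Finally, $\chi_t\ge c_1+K|\phi|^2-C|\phi|-CK|r|\ge c_1/2$, if $K$ is large and then $T_0$ is small. ∎

## 4. Operator calculus

Let $0<h\le1$ and $\operatorname{Op}(b)=b(x,hD)$. Unmarked norms are $L^2$ norms or operator norms.

For a complex measure $\mathsf m$ in the variable $\Xi=(y,\eta)\in\mathbb R^{2n}$, put
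$$A=\int e^{i\eta\cdot x}e^{ihy\cdot D}\,d\mathsf m(\Xi),\qquad |A|_\varepsilon=\int e^{\varepsilon|\Xi|^{1/\sigma}}d|\mathsf m|(\Xi)\ \ge\|A\|.$$
We write $A\in\mathcal A$ if $|A|_\varepsilon\le C$ for some $\varepsilon,C>0$ independent of all parameters. This class contains $\operatorname{Op}(b)$ whenever $b$ is a $G^\sigma$ function of $X$, of $x$, or of $\xi$ that is constant outside a compact set.

Composition convolves the measures with the factor $e^{ihy\cdot\eta'}$. Hence $|AB|_\varepsilon\le|A|_\varepsilon|B|_\varepsilon$. Expanding this factor shows that, for such symbols,
$$\operatorname{Op}(b)\operatorname{Op}(b')-\operatorname{Op}(bb'),\qquad \operatorname{Op}(b)^*-\operatorname{Op}(\bar b),\qquad \tfrac ih[\operatorname{Op}(b),\operatorname{Op}(b')]-\operatorname{Op}(\{b,b'\})$$
all belong to $h\mathcal A$.

For $A,B\in\mathcal A$ and every $N\ge0$,
$$|\operatorname{ad}_B^NA|_{\varepsilon/2}\le C(Ch)^NN!^\sigma. \tag{4.1}$$
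Indeed, let $\Xi_0$ be the variable of $A$, let $\Xi_1,\dots,\Xi_N$ be those of the copies of $B$, and put $R=\sum|\Xi_j|$. The $j$th commutator contributes a factor of modulus at most $2h|\Xi_j|R$. Now use
$$R^N\le C^NN!^\sigma e^{\varepsilon R^{1/\sigma}/4},\qquad R^{1/\sigma}\le\sum|\Xi_j|^{1/\sigma},\qquad |\Xi_j|\le Ce^{\varepsilon|\Xi_j|^{1/\sigma}/4}.$$

Call an operator *negligible* if its norm is $O(e^{-ch^{-1/\sigma}})$ for some $c>0$. If $A\in\mathcal A$ and the bounded functions $g_1,g_2$ have supports at a fixed positive distance, then
$$g_1(x)Ag_2(x)\ \text{ and }\ g_1(hD)Ag_2(hD)\ \text{ are negligible}, \tag{4.2}$$
because only $|\Xi|\ge c/h$ contributes.

Next let $Y$ be bounded and self-adjoint. For $k(\mu,\mu')=\iint\hat k(r,r')e^{i(r\mu+r'\mu')}dr\,dr'$ in $C_0^\infty$, define
$$k[A]=\iint\hat k(r,r')e^{irY}Ae^{ir'Y}dr\,dr' .$$
Then $(k_1k_2)[A]=k_1[k_2[A]]$ and $(f\otimes g)[A]=f(Y)Ag(Y)$. So $k[A]$ depends only on $k$ near $(\operatorname{spec}Y)^2$, and is defined for all smooth $k$. With $f^{[1]}=(f(\mu)-f(\mu'))/(\mu-\mu')$, Duhamel's formula for $e^{irY}$ gives the Daleckii–Krein formulas
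$$[f(Y),A]=f^{[1]}\big[[Y,A]\big],\qquad\partial_tf(Y)=f^{[1]}[\partial_tY]. \tag{4.3}$$

**Lemma 5.** *Suppose $\|\operatorname{ad}_Y^NA\|\le C_0^{N+1}N!^\sigma$ for all $N$. There are $c_2,C>0$, depending only on $C_0$ and $\sigma$, such that*
$$\|k[A]\|\le C\max_{|\alpha|\le2}\ \sup_{\mu,\mu'}\ e^{-c_2|\mu-\mu'|^{1/\sigma}}|\partial^\alpha k(\mu,\mu')| .$$

*Proof.* Take $\vartheta\in C_0^\infty(-1,1)$ with $\sum_i\vartheta(\mu-i)=1$, and put $k_{ij}=\vartheta(\mu-i)\vartheta(\mu'-j)k$. In two dimensions $\|\hat k_{ij}\|_{L^1}\le C\|k_{ij}\|_{H^2}$. Thus $\|k_{ij}[A]\|\le C\|k_{ij}\|_{C^2}\|A\|$.

If $|i-j|=q\ge4$, write $k_{ij}[A]=\big((\mu-\mu')^{-N}k_{ij}\big)[\operatorname{ad}_Y^NA]$. Its norm is at most
$$C\|k_{ij}\|_{C^2}(N+1)^2(2C_0/q)^NN!^\sigma .$$
Optimizing in $N$ gives $C\|k_{ij}\|_{C^2}e^{-2c_2q^{1/\sigma}}$.

The operator $k_{ij}[A]$ acts from the spectral subspace of $(j-1,j+1)$ to that of $(i-1,i+1)$. For fixed $i-j$, the norm of the sum is therefore at most twice the supremum of the norms. Now sum over $i-j$. ∎

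## 5. The energy estimate

Take $\phi$ from Lemma 4 and put $\Phi_j=\operatorname{Re}\operatorname{Op}(\phi_j)$, the self-adjoint part. Write $[v]=\|v\|+\|hD_tv\|$.

**Proposition 6.** *Let $R_0,\dots,R_m,R$ be bounded in $\mathcal A$, uniformly in $t$. Let $1\le\beta\le1/h$ and $T\le T_0$. Suppose $v\in C^2([0,T];L^2)$ satisfies*
$$(hD_t)^2v-\sum_j\Phi_j^2v=h\beta\Big(R_0hD_tv+\sum_jR_j\Phi_jv\Big)+(h+h^2\beta^2)Rv+f. \tag{5.1}$$
*There are $C,M_0$, independent of $\nu$ and $\beta$, such that for $M\ge M_0$ and $h\le h(M)$,*
$$[v](t)\le Ch^{-2}\exp\Big(C\beta t+C\big(Mt+M^{-1}\big)h^{-1/s_*}\Big)\Big([v](0)+\sup_{[0,t]}\|f\|\Big).$$

*Proof.* Put
$$v_0=hD_tv,\qquad v_j=\Phi_jv,\qquad v_*=\max(h^{1/2},h\beta)\,v,\qquad U=(v_0,\dots,v_m,v_*).$$
Let $\mathcal H$ be the self-adjoint matrix with entries $\mathcal H_{0j}=\mathcal H_{j0}=\Phi_j$ for $1\le j\le m$, and all other entries zero. Then $\partial_tU=\frac ih\mathcal HU+S$, where
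$$S_0=i\Big(\beta\sum_{j=0}^mR_jv_j+(1+h\beta^2)Rv+f/h\Big),\qquad S_j=(\partial_t\Phi_j)v,\qquad S_*=i\max(h^{-1/2},\beta)\,v_0 .$$
If $\beta\ge h^{-1/2}$, then $\|S\|\le C\beta\|U\|+\|f\|/h$, and Gronwall's inequality proves the claim. From now on $\beta\le h^{-1/2}$, so $v_*=h^{1/2}v$.

*Step 1: the weight.* Let $\gamma=Mh^{-1/s_*}$ with $M\geq1$. Since $3\le s_*\le4$, for small $h$ we have
$$h^{-1/4}\le\gamma\le h^{-1/2}. \tag{5.2}$$
Under (C4) we work on $[0,T]$ with $t_0=0$. Under (C3) we first work on an interval $[t_0,t_0+h^{1/6}]\cap[0,T]$. In both cases (3.1) gives
$$\Psi:=\operatorname{Re}\operatorname{Op}(\chi)=\sum_j\operatorname{Op}(\ell_j)\Phi_j+h^{1/2}A_*,\qquad A_*\in\mathcal A. \tag{5.3}$$
Define
$$Y=\Psi/h,\qquad F(\mu)=\frac1\gamma\int_{-\infty}^\mu\frac{dr}{1+hr^2},\qquad E=e^{-F(Y)} .$$
Then $0\le F\le\pi/(\gamma\sqrt h)$, and all derivatives of $F$ are $O(1/\gamma)$. Put also
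$$b_0(r)=(1+r^2)^{-1/2},\qquad b_1(r)=rb_0(r),\qquad B_i=b_i(\sqrt h\,Y).$$
Thus $B_0^2+B_1^2=1$ and $\sqrt h\,B_1=B_0\Psi$.

By (4.1), Lemma 5 applies to $Y$ and every $A\in\mathcal A$. Write $q=|\mu-\mu'|$ and $\Delta=F(\mu)-F(\mu')$. Since $s_*\le2\sigma/(\sigma-1)$,
$$|\Delta|\le\gamma^{-1}\min(q,\pi h^{-1/2})\le\pi\gamma^{-1}h^{-\frac{\sigma-1}{2\sigma}}q^{1/\sigma}\le\frac\pi Mq^{1/\sigma}.$$
Say that a kernel $k$ has *size $\delta$* if $|\partial^\alpha k|\le C\delta(1+q)^2e^{|\Delta|}$ for $|\alpha|\le2$. Take $M_0\ge2\pi/c_2$. Lemma 5 then gives $\|k[A]\|\le C\delta$ for such kernels. All constants below are independent of $M\ge M_0$.

*Step 2: two kernel estimates.* For $b\in\{1,b_0,b_1\}$, the kernel $b(\sqrt h\mu)e^{-\Delta}-b(\sqrt h\mu')$ has size $1/\gamma$, because $\sqrt h\le1/\gamma$. Hence, for $A\in\mathcal A$,
$$\|EAw\|\le C\|Ew\|,\qquad\|(B_iEA-AB_iE)w\|\le C\gamma^{-1}\|Ew\|. \tag{5.4}$$

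Next, the kernel
$$\frac{\sinh\Delta}{\mu-\mu'}-\frac1\gamma b_0(\sqrt h\mu)b_0(\sqrt h\mu')\quad\text{has size }\gamma^{-3}. \tag{5.5}$$
To see this, write it as
$$(F^{[1]})^3(\mu-\mu')^2\,\frac{\sinh\Delta-\Delta}{\Delta^3}+\frac1\gamma k_0(\sqrt h\mu,\sqrt h\mu'),$$
where
$$k_0(r,r')=\int_0^1b_0(r'+\theta(r-r'))^2d\theta-b_0(r)b_0(r').$$
The first term has size $\gamma^{-3}$, since $F^{[1]}$ and its derivatives are $O(1/\gamma)$. The function $k_0$ has bounded derivatives, is symmetric, and vanishes on the diagonal. It therefore vanishes there to second order. So the second term has size $h/\gamma\le\gamma^{-3}$.

*Step 3: the energy inequality.* Put $\omega_j=\{\phi_j,\chi\}/\chi_t$, so that $|\omega|\le1$. Define
$$\mathsf e=\|EU\|,\qquad \mathsf y=\|Ev\|,\qquad Z=B_0EU,$$
$$\mathsf z^2=\sum_{j=1}^m\|Z_j-\operatorname{Op}(\omega_j)Z_0\|^2+\|Z_*\|^2 .$$
The matrix $J=\partial_t\Psi+\frac ih[\Psi,\mathcal H]$ has entries in $\mathcal A$. We have
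$$(e^{-2F})^{[1]}=-2e^{-F(\mu)-F(\mu')}\frac{\sinh\Delta}{\mu-\mu'} .$$
So (4.3) and (5.5) give
$$\partial_t(E^2)+\frac ih[E^2,\mathcal H]=E\Big(-\frac2{\gamma h}B_0JB_0+O(\gamma^{-3}h^{-1})\Big)E .$$
By (5.2), $\gamma^{-3}h^{-1}\le\gamma$.

The principal symbol of $J$ defines the Hermitian form
$$\chi_t\Big(\sum_{j=1}^m|z_j-\omega_jz_0|^2+(1-|\omega|^2)|z_0|^2+|z_*|^2\Big).$$
The sharp Gårding inequality states that $\operatorname{Re}\operatorname{Op}(b)\ge-Ch$ if $b\ge0$ and $b$ is bounded with all its derivatives [Z, Theorem 4.32]. Apply it to $\chi_t-c$ and to $\chi_t(1-|\omega|^2)$. With the calculus of Section 4 this gives $\langle JZ,Z\rangle\ge c\mathsf z^2-Ch\mathsf e^2$.

Estimate $S_0$ and $S_j$ by (5.4), and note that $|\langle ES_*,Ev_*\rangle|\le\mathsf e\mathsf y$. We obtain
$$\frac{d}{dt}\mathsf e^2\le-\frac{2c}{\gamma h}\mathsf z^2+C(\gamma+\beta)\mathsf e^2+C\mathsf y\mathsf e+\frac2h\|f\|\mathsf e. \tag{5.6}$$

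*Step 4: controlling the lower-order terms.* We claim that
$$\mathsf y\le C(h^{-1/2}\mathsf z+\gamma\mathsf e). \tag{5.7}$$
First, $\|B_0Ev\|=h^{-1/2}\|Z_*\|\le h^{-1/2}\mathsf z$. Next, (5.3) and (5.4) give
$$\sqrt h\,B_1Ev=B_0E\Psi v=\sum_j\operatorname{Op}(\ell_j)Z_j+A_*Z_*+O(\mathsf e/\gamma)=\operatorname{Op}(\ell\cdot\omega)Z_0+O(\mathsf z+\mathsf e/\gamma). \tag{5.8}$$

The quantity $\mathsf z$ does not control $Z_0$, but there is a cancellation. By (3.1),
$$0=\{\chi,\chi\}=\ell\cdot\{\phi,\chi\}+\phi\cdot\{\ell,\chi\}.$$
Hence $\operatorname{Op}(\ell\cdot\omega)=\sum_j\Phi_jA_j+O(h)$, with the bounded operators $A_j=-\operatorname{Op}(\{\ell_j,\chi\}/\chi_t)$. Also, by (5.4),
$$\|\Phi_jB_1Ev\|\le\|Ev_j\|+C\mathsf y/\gamma\le\mathsf e+C\mathsf y/\gamma .$$
Pair (5.8) with $B_1Ev$ and move $\Phi_j$ across the inner product. This gives
$$\sqrt h\,\|B_1Ev\|^2\le C\mathsf e^2+C(\mathsf z+\mathsf e/\gamma)\mathsf y .$$
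Since $h^{-1/2}\le\gamma^2$,
$$\mathsf y^2=\|B_0Ev\|^2+\|B_1Ev\|^2\le h^{-1}\mathsf z^2+C\gamma^2\mathsf e^2+C(h^{-1/2}\mathsf z+\gamma\mathsf e)\mathsf y .$$
This proves (5.7).

*Step 5: conclusion.* By (5.7), $C\mathsf y\mathsf e\le c(\gamma h)^{-1}\mathsf z^2+C'\gamma\mathsf e^2$. So (5.6) yields
$$\frac d{dt}\mathsf e^2\le C(\gamma+\beta)\mathsf e^2+\frac2h\|f\|\mathsf e .$$
Removing the weight gives
$$\|U(t)\|\le e^{C(\gamma+\beta)(t-t_0)+\pi/(\gamma\sqrt h)}\Big(\|U(t_0)\|+h^{-1}\int_{t_0}^t\|f\|\Big).$$
Under (C4) we use this once, and $\pi/(\gamma\sqrt h)\le\pi M^{-1}h^{-1/s_*}$ because $s_*\le4$.

Under (C3) we use it on at most $2h^{-1/6}$ consecutive intervals. The terms $\pi/(\gamma\sqrt h)=\pi M^{-1}h^{-1/6}$ then add up to at most $2\pi M^{-1}h^{-1/3}$.

Finally, $[v]\le2h^{-1/2}\|U\|$ and $\|U\|\le C[v]$. ∎

## 6. Proof of Theorem 2

Multiply the coefficients $a_{j\alpha}$ by a nonnegative $G^\sigma$ cutoff in $x$ equal to $1$ near $0$. Put $P_\nu=P+\nu^2|D_x|^2$ for $0\le\nu\le1$. Fix $\sigma\le s\le s_*$, and write $\|w\|_\delta=\|e^{\delta\langle D\rangle^{1/s}}w\|$.

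Let $u$ be smooth and supported in a small fixed ball in $x$, with $P_\nu u=f$. For $\delta>0$ put
$$\mathcal D=\|u(0)\|_\delta+\|\partial_tu(0)\|_\delta+\sup_t\|f(t)\|_\delta,\qquad \mathcal N(t)=\sup_{[0,t]}\big(\|u\|_{H^2}+\|\partial_tu\|\big).$$
We prove a Gevrey estimate for $u$ that is uniform in $\nu$.

**Cutoffs.** Fix $\xi^0$ with $1\le|\xi^0|\le2$. Choose $r\le1/20$ so that $\{|x|\le10r,\ |\xi-\xi^0|\le10r\}\subset\mathcal U$. For $1\le j\le4$ take $\theta_j\in G^\sigma(\mathbb R^n;[0,1])$, equal to $1$ for $|z|\le2jr$ and to $0$ for $|z|\ge(2j+1)r$. Put
$$\Pi_j=\theta_j(hD-\xi^0),\qquad\Theta=\Pi_2\,\theta_2(x),\qquad\beta=\kappa h^{-1/s}.$$
Then $\Theta\in\mathcal A$ and $\|\Theta\|\le1$. Here $\kappa=\min(\kappa_0,\delta/2)$, where $\kappa_0>0$ is small and independent of $\delta$. We take $h$ so small that $1\le\beta\le 1/h$. Since $s\ge\sigma$, we can choose $\kappa_0$ so that each negligible operator below is $O(e^{-2\beta})$.

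The exponential series gives
$$\|e^{\beta\Theta}w\|\le\|w\|+e^\beta\|\Theta w\|. \tag{6.1}$$
If $w$ is supported in $|x|\le r$, then
$$\|e^{\beta\Theta}w\|\le2\|w\|_\delta,\qquad e^\beta\|\Pi_1w\|\le\|e^{\beta\Theta}w\|+C\|w\|. \tag{6.2}$$
The first inequality follows from (6.1) and $\Theta w=\Pi_2w$.

For the second, put $\Pi'=\theta_1(x)\Pi_1$. By (4.2), $\Pi_1-\Pi'$ is negligible on such $w$, and $\Pi'(1-\Theta)=\theta_1\Pi_1(1-\theta_2)$ is negligible. Now use $\|e^{-\lambda(1-\Theta)}\|\le1$ in the identity
$$\Pi'e^{\beta\Theta}=e^\beta\Pi'-e^\beta\,\Pi'(1-\Theta)\int_0^\beta e^{-\lambda(1-\Theta)}d\lambda .$$

**Conjugation.** For $A\in\mathcal A$ we have
$$e^{\beta\Theta}A=A_\beta e^{\beta\Theta}+O(1),\qquad A_\beta-A\in h\beta\mathcal A, \tag{6.3}$$
uniformly for $\kappa\le\kappa_0$.

To prove this, let $N=\lceil\beta\rceil$ and $A_\beta=\sum_{k<N}\beta^k\operatorname{ad}_\Theta^kA/k!$. Since $h\beta^\sigma\le\kappa_0^\sigma$, we may assume $Ch\beta N^{\sigma-1}\le1/e$, with $C$ from (4.1). Then (4.1) and $k!\le N^{k-1}$ bound $A_\beta-A$ by $Ch\beta$ times a geometric series. The remainder in (6.3) is
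$$\int_0^\beta\frac{(\beta-\lambda)^{N-1}}{(N-1)!}\,e^{\lambda\Theta}(\operatorname{ad}_\Theta^NA)\,e^{(\beta-\lambda)\Theta}d\lambda .$$
Its norm is at most $Ce^\beta(Ch\beta N^{\sigma-1})^N\le C$.

**Reduction to (5.1).** Write
$$-h^2P_\nu=(hD_t)^2-h\,b'(t,x)\,hD_t-\mathbf A,\qquad\mathbf A=\operatorname{Op}(a+\nu^2|\xi|^2+hb).$$
Here $b$ has degree at most one in $\xi$ and depends boundedly on $h$. Put
$$\tilde{\mathbf A}=\operatorname{Op}\big(|\phi|^2+h\theta_4(\xi-\xi^0)b\big)\in\sum_j\Phi_j^2+h\mathcal A .$$
Then $\theta_2(x)(\mathbf A-\tilde{\mathbf A})\Pi_3=0$ exactly. Apply (4.2) to $\theta_2\tilde{\mathbf A}$, and to $\theta_2$ times each coefficient of $\mathbf A$. This shows that $\Theta(\mathbf A-\tilde{\mathbf A})(1-\Pi_3)$ is negligible from $H^2$ to $L^2$. By (6.1),
$$\|e^{\beta\Theta}(\mathbf A-\tilde{\mathbf A})u\|\le C\|u\|_{H^2}.$$
If $(\Phi_j)_\beta=\Phi_j+h\beta A_j$, then
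$$(\Phi_j)_\beta^2=\Phi_j^2+2h\beta A_j\Phi_j+h\beta[\Phi_j,A_j]+h^2\beta^2A_j^2,\qquad[\Phi_j,A_j]\in h\mathcal A .$$
So by (6.2) and (6.3), $v=e^{\beta\Theta}u$ satisfies an equation of the form (5.1). Its source has norm at most $C(\mathcal D+\mathcal N(t))$, and $[v](0)\le C\mathcal D$.

**The a priori estimate.** We make the exponent in Proposition 6 at most $\beta/2$, as follows.

* If $s<s_*$, take $M=M_0$, $T\le1/(4C)$ and $h$ small. Then $T$ is independent of $\delta$.
* If $s=s_*$, take $M=\max(M_0,8C/\kappa)$ and $T\le\min\{1/(4C),\kappa/(8CM)\}$.

Cover $1\le|\xi|\le2$ by finitely many of the balls $|\xi-\xi^0|<2r$. Let $r_1$ be the smallest of the corresponding numbers $r$, and take $\kappa_0$ and $T$ common to all of them. If $u$ is supported in $|x|\le r_1$, then Proposition 6 and (6.2) give, for small $h$,
$$\big\|1_{\{1\le|hD|\le2\}}(u,\partial_tu)(t)\big\|\le Ch^{-3}e^{-\kappa h^{-1/s}/2}\big(\mathcal D+\mathcal N(t)\big). \tag{6.4}$$

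Summing over sufficiently small dyadic $h$ gives
$$\|u(t)\|_{H^2}\le C\|u(t)\|+\tfrac12(\mathcal D+\mathcal N(t)).$$
The equation gives $\|\partial_t^2u\|\le C(\mathcal D+\mathcal N)$, and hence $\|u(t)\|+\|\partial_tu(t)\|\le C\mathcal D+C\int_0^t\mathcal N$. By Gronwall's inequality, $\mathcal N\le C\mathcal D$. Summing (6.4) again, we obtain
$$\sup_{[0,T]}\big(\|u\|_{\kappa/8}+\|\partial_tu\|_{\kappa/8}\big)\le C\mathcal D, \tag{6.5}$$
uniformly in $\nu$.

The argument is uniform for initial times near $0$. It also applies backwards in time, since $\psi(t)\mapsto-\psi(-t)$ preserves the hypotheses under time reversal.

**Existence.** For $\nu>0$, the operator $P_\nu$ is strictly hyperbolic. It has smooth solutions $u^\nu$, with propagation speed at most some $c_0$ independent of $\nu$ [H2, Chapter XXIII].

Take Gevrey data supported in $|x|\le r_1/2$, and $T\le r_1/(2c_0)$. Then $\mathcal D<\infty$ for some $\delta>0$, and (6.5) applies to $u^\nu$. By the equation and Arzelà–Ascoli, a subsequence converges as $\nu\to0$. The limit solves $Pu=f$, satisfies (6.5), and has the same support bound. Since $\sigma\le s$, the equation shows that $u\in\mathcal G^s$.

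**Uniqueness.** Let $u\in C^2$ solve $Pu=0$ with zero data in a small half-cone $\{t\ge0,\ |x|+c_0t\le r\}$. Let $g$ be a $G^2$ function of $(t,x)$ supported in its interior.

The transpose ${}^tP$ has the same principal symbol. Also $\sup_t\|g\|_\delta<\infty$ for $s=3$ and $\delta=1$. So we can solve ${}^tPw=g$ backwards from zero data at $t=r/c_0$, on a time interval independent of $g$. By the support bound, $w$ vanishes near the lateral boundary of the half-cone. Integration by parts gives $\int ug=0$. Hence $u=0$. The case $t\le0$ is the same. ∎

## 7. Proof of Theorem 3

Put $\mathsf k(\mu)=e^{-|\mu|^{1/\sigma}}$. Since $\int|\mu|^j\mathsf k=2\sigma\Gamma(\sigma j+\sigma)$, we have $b\in G^\sigma$.

The principal symbol is $-\tau^2+2x\tau\eta+\xi^2$, the model of [H1]. It satisfies (H) with $\Sigma=\{x=\tau=\xi=0\}$, and $W\ne0$. The variable $\tau$ is conserved along bicharacteristics. A null bicharacteristic with a limit point in $\Sigma$ would thus have $\tau=\xi=0$ and $x$ constant, so it would lie in $\Sigma$. Hence Theorem 1(b) applies.

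Fix $s>2\sigma/(\sigma-1)$. Then $s>3\ge\sigma$. We look for solutions
$$u_\lambda=e^{\gamma t+i\lambda y}\int e^{ix\xi}f(\xi)\,d\xi,\qquad\lambda\gg1,\ \gamma>0 .$$
The equation $P_\sigma u_\lambda=0$ becomes
$$2\gamma\lambda f'+(\xi^2+\gamma^2)f=\lambda(3f+\mathsf k*f). \tag{7.1}$$

**A positive compact operator.** The left side of (7.1) has the inverse
$$\mathcal R_\gamma g(\xi)=\frac1{2\gamma\lambda}\int_{-\infty}^\xi\exp\Big(-\frac1{2\gamma\lambda}\int_{\xi'}^\xi(r^2+\gamma^2)dr\Big)g(\xi')\,d\xi' .$$
It preserves positivity, and $\int(\xi^2+\gamma^2)\mathcal R_\gamma g=\int g$ for $g\ge0$. So it is an isomorphism from $L^1$ onto $\{f: f'\in L^1,\ (1+\xi^2)f\in L^1\}$. This space embeds compactly in $L^1$. Therefore
$$\mathcal T_\gamma f=\lambda\mathcal R_\gamma(3f+\mathsf k*f)$$
is a positive compact operator on $L^1$. It is norm continuous in $\gamma>0$, and $\|\mathcal T_\gamma\|\le\lambda b(0)/\gamma^2$.

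**Its spectral radius.** Put $\gamma_1=\frac18\lambda^{(\sigma-1)/(2\sigma)}$. We claim that $\mathcal T_{\gamma_1}$ has spectral radius at least $1$ for large $\lambda$.

Suppose not. Take an integrable $g>0$ and put $f=\sum_{j\ge0}\mathcal T_{\gamma_1}^j\mathcal R_{\gamma_1}g$. Then $f>0$ solves (7.1), with $\gamma=\gamma_1$ and with $g$ added on the right. Put
$$\mathsf I=[0,\lambda^{1/2}],\qquad m_0=\int_{\mathsf I}f>0,\qquad\varepsilon=e^{-\lambda^{1/(2\sigma)}} .$$
On $\mathsf I$ we have $\xi^2+\gamma_1^2\le2\lambda$ and $\mathsf k*f\ge\varepsilon m_0$. Hence $2\gamma_1f'\ge f+\varepsilon m_0$ there, and so
$$f(\xi)\ge\varepsilon m_0\big(e^{\xi/(2\gamma_1)}-1\big),\qquad\xi\in\mathsf I .$$
On the upper half of $\mathsf I$ we have $e^{\xi/(2\gamma_1)}\ge\varepsilon^{-2}$. Integrating gives $m_0\ge(\varepsilon^{-1}-\varepsilon)m_0$, which is false for large $\lambda$. This proves the claim.

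The spectral radius is continuous on compact operators. So it equals $1$ for some $\gamma$ with $\gamma_1\le\gamma\le(\lambda b(0))^{1/2}$. By the Krein–Rutman theorem [KR], a positive compact operator on $L^1$ with positive spectral radius has a nonnegative eigenvector for that value. We obtain a solution $f\ge0$ of (7.1) with $\int f=1$.

**Size of the data.** Let $w(\xi)=\exp\big(\min(\langle\xi\rangle,R)^{1/s}\big)$. Then $|w'|\le w$ and $w(\xi+\mu)\le w(\xi)e^{|\mu|^{1/s}}$. Multiply (7.1) by $w$ and integrate. Since $s>\sigma$,
$$\int\xi^2wf\le(2\gamma\lambda+C\lambda)\int wf\le C\lambda^{3/2}\int wf .$$
For large $\lambda$, at least half of $\int wf$ therefore comes from $|\xi|\le\lambda$. Letting $R\to\infty$ gives
$$\int e^{|\xi|^{1/s}}f\le Ce^{\lambda^{1/s}} .$$

Let $\mathcal B\subset G^s\times G^s$ be the Banach space of pairs $(u_0,u_1)$ whose Fourier transforms are measures, with norm $\sum_j\int e^{|(\xi,\eta)|^{1/s}}d|\hat u_j|$. We have shown that
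$$\|(u_\lambda,\partial_tu_\lambda)|_{t=0}\|_{\mathcal B}\le C\lambda^{1/2}e^{2\lambda^{1/s}},\qquad u_\lambda(t,0,0)\ge e^{\gamma_1t}\quad(t\ge0). \tag{7.2}$$

**Conclusion.** Suppose that every pair in $\mathcal B$ has a $C^2$ solution near the origin. Let $\mathcal K_j=\{|(x,y)|+c_0|t|\le1/j\}$ for large $j$. The data, together with their solutions in $C^2(\mathcal K_j)$, form a closed subspace of $\mathcal B\times C^2(\mathcal K_j)$.

The projections of these subspaces cover $\mathcal B$. By Baire's theorem and the open mapping theorem, one projection is onto. It is injective by the uniqueness in Theorem 1. For that $j$, we thus have $\sup_{\mathcal K_j}|u|\le C\|(u_0,u_1)\|_{\mathcal B}$ for all solutions. This contradicts (7.2) as $\lambda\to\infty$, because $1/s<(\sigma-1)/(2\sigma)$. ∎
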